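\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\pv}{\mathtt{c}}
\newcommand{\mk}{\mathtt{m}}
\newcommand{\para}[1]{\medskip\par\noindent\textsf{\textbf{#1}}\hspace{0.5em}\ignorespaces}

\title{Protocols, Scopes, and Unambiguous Register Automata:\\ Equality versus Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
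\maketitle

\begin{abstract}
Boja\'nczyk, Lopez, Stefa\'nski and Yaghoubi conjectured that a language of data words has a constant-communication protocol exactly when an unambiguous register automaton recognises it. They proved that automata yield protocols. We study the open direction. Over equality atoms, we prove it for all protocols that send one data value. The proof covers all languages of \emph{dimension one}, which include those whose characteristic function is computed by a weighted automaton with one register. Over dense order atoms, we disprove the corresponding statement: some language of dimension one has a protocol that sends two data values, yet neither it nor its complement is recognised by a nondeterministic register automaton. The conjecture for equality atoms and protocols that send two or more data values remains open.
\end{abstract}

\section{Introduction}

Over a finite alphabet, regularity can be defined without mentioning a machine. Cut a word in two, give the prefix to Alice and the suffix to Bob, and ask them to decide membership. A bounded number of bits suffices, for every word and every cut, precisely when the language is regular. This result is due to Hauser; see~\cite{BLSY}.

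Over \emph{data words}, whose letters carry values from an infinite domain of \emph{atoms}, there are many inequivalent automata models, and a machine-independent criterion would help to choose among them. Boja\'nczyk, Lopez, Stefa\'nski and Yaghoubi~\cite{BLSY} proposed to keep the two-party definition and to let the parties send atoms as well as bits.

\para{Protocols and Register Automata.}
Register automata~\cite{KF} store finitely many atoms while they read a word. Deterministic ones are weaker than protocols, and nondeterministic ones recognise languages that have no protocol~\cite{BLSY}. Between them lie the \emph{unambiguous} automata~\cite{Col}, which have at most one accepting run on each word. The conjecture of~\cite{BLSY}, stated for atoms that can only be tested for equality, is that \emph{a language has a protocol if and only if an unambiguous register automaton recognises it}.

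That paper turns unambiguous automata into protocols. In the other direction, it turns protocols into weighted register automata~\cite{BFKM}, whose runs may have negative weights that cancel. As far as we know, this is the strongest result towards the open direction.

\para{From One Cut to All Cuts.}
A protocol picks a few relevant atoms at each cut, but its choices at different cuts are unrelated. An automaton must keep an atom from the place where it reads or guesses it to the place where it compares it. It must also verify every choice that it makes, and this may require further atoms. The difficulty is to show that these obligations do not pile up over a single cut.

\para{Scopes and Witnesses.}
Our starting point is Pi\'orkowski's translation of register automata into Scoped MSO~\cite{Pio}. It views a run as a family of \emph{live intervals}, cuts the word into \emph{scopes}, fixes a few \emph{witnesses} once per scope, and recurses with fewer registers left to witness. There, a given run determines the scopes. Here no run is given, so we use the method in reverse: we build scopes and witnesses first, and obtain the run from them. The number of registers is replaced, as the parameter of the recursion, by the dimension of a vector space. We use this idea from~\cite{Pio}, but none of its theorems.

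\para{Contributions.}
We call a language \emph{of dimension one} if, at every cut, its characteristic function is a sum of products that are each indexed by at most one atom (Definition~\ref{def:dim}). For these languages we answer the question over both standard data domains.

\begin{enumerate}
\item \textbf{Equality atoms.} Every language with a protocol that sends one atom has dimension one.

$\blacktriangleright$ We prove that every language of dimension one is recognised by an unambiguous register automaton, and so is its complement.

\item \textbf{Dense order atoms.} The definitions make equal sense when atoms can be compared for order.

$\blacktriangleright$ We construct a language of dimension one, with a protocol that sends two atoms, such that no nondeterministic register automaton recognises it or its complement.
\end{enumerate}

Several other ingredients are borrowed. The linear representation is a construction in the style of Fliess~\cite{Fli}, as in~\cite{BFKM,BLSY}. Bounded-visit machines and their crossing sequences go back to Hennie~\cite{Hen}. Our descent on dimension resembles the induction behind factorisation forests~\cite{Sim}, and Lemma~\ref{lem:crowd} resembles the criterion for infinite ambiguity in~\cite{WS}. The ordered language evaluates the CHSH polynomial~\cite{CHSH} on a Cartesian tree~\cite{Vui}. Up to signs of the variables, this polynomial is the function that Ambainis iterated to separate degree from quantum query complexity~\cite{Amb}.

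\para{Implications and Outlook.}
We do not settle the full conjecture. Over equality atoms, protocols that send two or more atoms remain open, unless their language has dimension one. The ordered example constrains any future proof: bounded communication at every cut, even together with a linear representation, does not suffice. A proof has to use a property of equality that order lacks. In our argument this property is the freedom to exchange any two atoms.

\section{Preliminaries}

\para{Atoms and data words.}
We consider \emph{equality atoms} $\A=(\mathbb N,=)$ and \emph{dense order atoms} $\A=(\Q,<)$. Fix a finite set $\Sigma$ of labels, and let $\W=(\Sigma\times\A)^*$. A word $\ell_1\cdots\ell_n$ has \emph{cuts} $0,\dots,n$, where cut $t$ follows the letter $\ell_t$. A function is \emph{equivariant} if it commutes with the automorphisms of $\A$, which act trivially on bits, labels and numerical values. All languages are closed under automorphisms.

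\para{Register automata.}
A \emph{nondeterministic register automaton} (NRA) has finitely many states and $k$ registers, each of which is empty or holds an atom. A transition rule consists of two states, a label, and a quantifier-free constraint on the old register values, the input atom and the new register values. In particular, the automaton may guess new values. A run starts in an initial state with empty registers, and is accepting if it ends in an accepting state. An NRA is \emph{unambiguous} (a URA) if each word has at most one accepting run, where a run is a sequence of configurations.

\para{Protocols.}
In a \emph{protocol}, Alice holds a word $u$, Bob holds a word $v$, and they exchange a bounded number of messages. A message is a bit or an atom. Its sender and its kind are determined by the earlier bits. Its value is an equivariant function of the sender's word and the earlier messages. The protocol \emph{computes} $L$ if, for all $u$ and $v$, the last message is a bit that tells whether $uv\in L$. It \emph{sends $k$ atoms} if no execution has more than $k$ atom messages.

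\begin{example}
The language ``the last atom also occurs earlier'' has a protocol that sends one atom. If $v$ is empty, Alice decides alone. Otherwise Bob sends his last atom, and each party reports whether it sees an earlier occurrence.
\end{example}

\section{Protocols versus unambiguous automata}

\subsection{Equality atoms}

\begin{definition}[Dimension one]\label{def:dim}
A function $f\colon\W\to\Q$ has \emph{dimension one} if there are $d\in\mathbb N$ and equivariant maps $A_0,B_0\colon\W\to\Q^d$ and $A_1,B_1\colon\W\times\A\to\Q^d$ such that, for all $u,v\in\W$,
\begin{equation}\label{eq:dim}
f(uv)=A_0(u)\cdot B_0(v)+\sum_{z\in\A}A_1(u,z)\cdot B_1(v,z),
\end{equation}
and the sum has finitely many nonzero terms. A language has dimension one if its characteristic function does.
\end{definition}

\begin{theorem}\label{thm:eq}
Over equality atoms, if $L$ has dimension one, then $L$ and its complement are recognised by unambiguous register automata.
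\end{theorem}

\begin{lemma}\label{lem:one}
A language computed by a protocol that sends one atom has dimension one.
\end{lemma}

\begin{corollary}
Over equality atoms, every language computed by a protocol that sends one atom is recognised by an unambiguous register automaton.
\end{corollary}

The automaton may need more than one register.

\subsection{Dense order atoms}

Let $\Sigma=\{\pv,\mk\}$. A letter $(\pv,p)$ is a \emph{pivot} and a letter $(\mk,p)$ is a \emph{mark}. Let $\chi_p(w)$ be $1$ if $(\mk,p)$ occurs an even number of times in $w$, and $-1$ otherwise. Put
\[
\Phi(x,g,x',g')=\tfrac12\,(xx'+xg'+gx'-gg').
\]
On arguments in $\{-1,1\}$, a direct check gives
\begin{equation}\label{eq:phi}
\Phi(x,g,x',g')=
\begin{cases}x\,x'&\text{if }x=g,\\ x\,g'&\text{if }x\neq g,\end{cases}
\qquad
\Phi(x,g,x',g')=
\begin{cases}x'x&\text{if }x'=g',\\ x'g&\text{if }x'\neq g'.\end{cases}
\end{equation}
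Define $F\colon\W\to\{-1,1\}$ by recursion. If $w$ has no pivot, then $F(w)=1$. Otherwise write $w=w_0\,(\pv,p)\,w_1$, where $(\pv,p)$ is the leftmost pivot of largest value, and set
\[
F(w)=\Phi\bigl(\chi_p(w_0),F(w_0),\chi_p(w_1),F(w_1)\bigr).
\]

\begin{theorem}\label{thm:ord}
Over dense order atoms, the language $L_F=\{w\mid F(w)=1\}$ has dimension one and is computed by a protocol that sends two atoms. Neither $L_F$ nor its complement is recognised by an NRA.
\end{theorem}

\section{Proofs of main theorems}

This section explains the two arguments. The complete proofs are in Appendices~\ref{app:eq}--\ref{app:other}.

\subsection{Equality atoms}

\para{From protocols to vectors.}
We represent a prefix by a vector with one global component and one component for each atom. There is a subspace $D$ such that, in each vector representing a prefix, all but boundedly many atom components lie in $D$. The remaining atoms are \emph{exposed}. Suppose that we know, at every cut, a bounded set of witnesses that contains the exposed atoms. Then one right-to-left pass evaluates the language. So the task is to compute such witnesses.

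\para{From vectors to automata.}
The exposed atoms depend on components in $D$, of which there may be many. We can look such a component up, which ties up a register to the left. Or we can leave it unknown and keep every atom that it might expose, which ties up registers to the right. Either policy alone may need unboundedly many registers.

We look up the components whose behaviour in a scope is rare, and leave the others unknown. When too many atoms become possibly exposed, we close a larger scope. We show that, somewhere in this scope, almost everything that comes from its left end passes through a smaller subspace of $D$ than before. After $\dim D+1$ rounds, the whole word is one scope. The procedure is deterministic and visits each position boundedly often, so a URA can simulate it.

\subsection{Dense order atoms}

\para{The protocol.}
By~\eqref{eq:phi}, one side of a pivot determines which of the two arguments on the other side matters. At a cut, this leaves at most one relevant mark count that crosses the cut, and the parties find it by comparing two atoms.

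\para{The lower bound.}
Every product of a left argument and a right argument occurs in $\Phi$. To be sure of the value at a pivot, a run must therefore be sure of both arguments on one side. So it must keep the value of the pivot in a register throughout that side, and also be sure of the recursive value there. Repeating this argument gives arbitrarily many nested live intervals.

\section{Extensions and special cases}

\subsection{Weighted automata with finitely many values}

Consider a weighted automaton with one register over $\Q$, in the sense of~\cite{BFKM}. Its function has dimension one. The coordinates of $A_1(u,z)$ and $B_1(v,z)$ are the total weights of runs that reach, respectively leave, each state with $z$ in the register. The maps $A_0$ and $B_0$ do the same for the empty register.

The proof of Theorem~\ref{thm:eq} uses only the finiteness of the set $\{0,1\}$. Replacing this set by the range of $f$ in Appendix~\ref{app:vec} gives the following.

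\begin{corollary}
Over equality atoms, suppose that a weighted automaton with one register over $\Q$ takes finitely many values. Then the preimage of each value is recognised by a URA.
\end{corollary}

\subsection{Words of bounded length}

The proof of Theorem~\ref{thm:ord} uses words of length $3(2^h-1)$ to force $h$ registers. Hence an NRA that agrees with $L_F$, or with its complement, on all words of length at most $n$ needs $\log_2n-O(1)$ registers. This holds regardless of its number of states.

\subsection{Protocols that send more atoms}

With two atoms, Bob can name an atom and Alice can reply with its partner in her word. Leaving such a reply unknown makes every atom a possible witness. Our proof relies on the opposite property, Lemma~\ref{lem:sparse}(c), and we do not know how to replace it.

\appendix

\section{Equality atoms}\label{app:eq}

Throughout this appendix, $\A$ denotes the equality atoms and $f$ is the characteristic function of a language of dimension one.

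\subsection{From protocols to vectors}\label{app:vec}

\para{Normalisation.}
We may assume that $A_1(u,z)=0$ when $z$ does not occur in $u$, and likewise for $B_1$. Indeed, by equivariance $A_1(u,z)$ has one value $A^*(u)$ for all such $z$. Define $B^*(v)$ in the same way, and let $\bar A=A_1-A^*$ and $\bar B=B_1-B^*$. Infinitely many terms in~\eqref{eq:dim} equal $A^*(u)\cdot B^*(v)$, so this product is zero. The sum in~\eqref{eq:dim} therefore equals
\[
\sum_z\bar A(u,z)\cdot\bar B(v,z)+\Bigl(\sum_z\bar A(u,z)\Bigr)\cdot B^*(v)+A^*(u)\cdot\sum_z\bar B(v,z).
\]
The last two products can be absorbed into $A_0$ and $B_0$ by increasing $d$.

\para{The space $V$.}
Let $V_0$ be spanned by the functions $v\mapsto A_0(u)\cdot B_0(v)$, for $u\in\W$. Let $V_1$ be spanned by the functions $(v,z)\mapsto A_1(u,a)\cdot B_1(v,z)$, for $u\in\W$ and $a\in\A$. Both spaces are finite-dimensional and consist of equivariant functions.

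For $\xi\in V_1$, write $\xi\otimes z$ for the function $v\mapsto\xi(v,z)$. It vanishes on words without $z$. For a subspace $O\subseteq V_1$ and $Z\subseteq\A$, let $O\otimes Z$ be spanned by all $\xi\otimes z$ with $\xi\in O$ and $z\in Z$. Put
\[
V[Z]=V_0+V_1\otimes Z,\qquad V=V[\A].
\]
Each $x\in V$ is a finite sum $x_0+\sum_zx(z)\otimes z$, and this decomposition is unique. Indeed, $x_0$ is recovered from words that avoid the atoms in the sum, and $x(z)$ from words that avoid all of them except $z$. We call $x(z)$ the \emph{component at $z$}. By~\eqref{eq:dim}, the function $f_u\colon v\mapsto f(uv)$ belongs to $V$, and its nonzero atom components are at atoms of $u$.

\para{Operators.}
Operators and linear functionals are written to the right of their arguments. A permutation of $\A$ acts on $V$ by moving components. The projection $\pi_Z$ deletes the components at atoms outside $Z$. A letter $\ell$ acts by $(x\mu(\ell))(v)=x(\ell v)$, so that $f_u\mu(\ell)=f_{u\ell}$. Let $X$ be the set of functions in $V$ with values in $\{0,1\}$.

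\begin{lemma}\label{lem:rep}
The set $X$ spans $V$ and is preserved by permutations, projections and letters. If $\ell$ has atom $a$, then $V[Z]\mu(\ell)\subseteq V[Z\cup\{a\}]$ for all $Z$, and $(V_1\otimes z)\mu(\ell)\subseteq V_1\otimes z$ for all $z\neq a$.
\end{lemma}

\begin{proof}
Permutations clearly preserve $X$. For projections, we have $(x\pi_Z)(v)=x(v')$, where $v'$ is obtained from $v$ by giving fresh names to the atoms outside $Z$ at which $x$ has a nonzero component. Next, $V_0$ is spanned by the vectors $f_u\pi_\emptyset$, and $V_1\otimes z$ by the vectors $f_u\pi_{\{z\}}-f_u\pi_\emptyset$. So $X$ spans $V$.

Let $Z$ be finite. Obtain $u'$ from $u$ by replacing its atoms outside $Z$ with fresh atoms outside $Z\cup\{a\}$. The functions $f_u\pi_Z\mu(\ell)$ and $f_{u'\ell}\pi_{Z\cup\{a\}}$ both equal $f(u'\ell v)$ on words $v$ that avoid the fresh atoms. Both are invariant under permutations fixing $Z\cup\{a\}$ pointwise, so they are equal everywhere. This proves the first inclusion. It also shows that letters preserve $V$, and hence $X$.

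For $z\neq a$, the function $(\xi\otimes z)\mu(\ell)$ vanishes on words without $z$. Its only possible nonzero component is therefore at $z$.
\end{proof}

Let $\M$ be the monoid generated by permutations, projections and letters. Then $Xm\subseteq X$ for every $m\in\M$.

\para{Exposed atoms.}
For $x\in X$, the function $x_0$ has values in $\{0,1\}$, and each $x(z)$ has values in $\{-1,0,1\}$. A finite-dimensional function space contains finitely many such functions. So the components of vectors in $X$ come from a finite set.

Call $\xi\in V_1$ \emph{abundant} if, for every $n$, some vector in $X$ has the component $\xi$ at $n$ different atoms. By projecting and permuting, we then find $x_0\in V_0$ such that
\begin{equation}\label{eq:ab}
x_0+\sum_{z\in Z}\xi\otimes z\in X\qquad\text{for every finite }Z\subseteq\A.
\end{equation}
Let $D$ be the span of the abundant vectors. An atom $z$ is \emph{exposed} by $x$ if $x(z)\notin D$. The number of atoms exposed by a vector in $X$ is uniformly bounded. Write $\ex(Y)$ for the set of atoms exposed by some vector of $Y\subseteq V$, and define
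\[
\DD=D\otimes\A,\qquad U(T)=V[T]+\DD,\qquad H(\Delta)=D\otimes(\A\setminus\Delta).
\]
Thus $Y\subseteq U(T)$ if and only if $\ex(Y)\subseteq T$.

Fix a basis of $V_0$, and a basis of $V_1$ that extends a basis of $D$. These give a basis of $V$, whose dual functionals we call \emph{coordinates}. Up to a permutation, each basis vector is one of finitely many fixed linear combinations of vectors in $X$. This has two consequences for all basis vectors $e$ and all $m\in\M$. The coordinates of $em$ lie in a fixed finite set $\Lambda$, and $em$ exposes boundedly many atoms.

\begin{lemma}[Sparsity]\label{lem:sparse}
There is $C\geq1$ such that every $m\in\M$ has the following properties.
\begin{enumerate}
\item[(a)] For each atom $b$, at most $C$ atoms $z$ satisfy $(D\otimes z)m\pi_{\{b\}}\neq0$.
\item[(b)] At most $C$ atoms $z$ satisfy $(D\otimes z)m\not\subseteq\DD$.
\item[(c)] For each finite $T$, we have $|\ex(U(T)m)|\leq C(|T|+1)$.
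\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many abundant vectors, so in (a) and (b) it suffices to treat one of them, say $\xi$. Put $e_z=(\xi\otimes z)m$. By~\eqref{eq:ab}, every finite sum of vectors $e_z$ with distinct indices is a difference of two vectors in $X$.

(a) Fix a coordinate $\varphi$. All subset sums of the numbers $e_z\varphi$ lie in a fixed finite set. Adding the positive numbers one at a time gives distinct sums, so there are boundedly many of them. The same holds for the negative numbers. Let $C_1$ bound the number of $z$ with $e_z\varphi\neq0$. Since $\pi_{\{b\}}$ keeps boundedly many coordinates, (a) follows.

(b) Modulo $\DD$, each of the sums above has at most $C_2$ nonzero coordinates, for a constant $C_2$. Suppose that more than $C_1C_2^2$ of the $e_z$ are nonzero modulo $\DD$. Each of them shares a nonzero coordinate modulo $\DD$ with at most $C_1C_2$ of them. So we can greedily choose $C_2+1$ whose sets of nonzero coordinates are pairwise disjoint. Their sum contradicts the choice of $C_2$.

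(c) By (b), the space $U(T)m$ is spanned, modulo $\DD$, by the images of $O(|T|+1)$ basis vectors. Each image exposes boundedly many atoms.
\end{proof}

If $\ell$ has atom $a$, then (b) and symmetry give $(D\otimes z)\mu(\ell)\subseteq\DD$ for all $z\neq a$. Hence
\begin{equation}\label{eq:step}
U(T)\mu(\ell)\subseteq U(T\cup\{a\}).
\end{equation}

\subsection{From vectors to automata}

\para{Machines.}
On input $w=\ell_1\cdots\ell_n$, a \emph{machine} has one tape cell for each cut. Cell $t\geq1$ initially holds $\ell_t$, and the two end cells are flagged. The control and each cell store an element of a finite set and a fixed number of atom registers. A step is an equivariant function that updates the control and the current cell, and moves the head by one cell. The machine starts in cell $0$, and halts by leaving cell $n$ to the right. It is \emph{bounded-visit} if the number of visits to each cell is bounded independently of $w$.

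We call a number or a finite set \emph{small} if it, or its size, is bounded independently of $w$. An object is small if it is encoded by a small list of atoms and an element of a fixed finite set. A machine can store small objects in cells, and can carry out an equivariant operation on them in one step. Sets are stored as lists, ordered as in the lists from which they are computed.

\para{Witnesses and scopes.}
For cuts $s\leq t$, let $\mu(s,t)=\mu(\ell_{s+1})\cdots\mu(\ell_t)$. A \emph{witness sequence} for an interval $[s,e]$ and a finite set $T$ is a sequence of finite sets $(T_t)_{s\leq t\leq e}$ such that
\[
U(T)\mu(s,t)\subseteq U(T_t)\qquad\text{for all }s\le t\le e.
\]
A pair of cuts $s\leq c$ is \emph{$(\rho,N)$-narrow} if there is a subspace $O\subseteq D$ with $\dim O\leq\rho$ such that
\[
(D\otimes z)\mu(s,c)\subseteq O\otimes\A\qquad\text{for all but at most $N$ atoms }z.
\]

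\begin{definition}[Scoping]
A \emph{scoping of rank $\rho$} is a bounded-visit machine that marks cuts $0=s_0<\dots<s_{M+1}=n$ in each nonempty word. The intervals $[s_i,s_{i+1}]$ are called \emph{scopes}. In each scope except the last, the machine also marks a small set of \emph{checkpoints}. It may leave other data on the tape. We require two properties.
\begin{enumerate}
\item[(S1)] For each $k$ there is a routine with the following behaviour. Given an interval within one scope and a set $T$ with $|T|\leq k$, it writes a witness sequence with small sets. It stays within that scope and visits each cell a small number of times.
\item[(S2)] There is a constant $N$ such that every scope $[s_i,s_{i+1}]$ except the last has a checkpoint $c$ for which $(s_i,c)$ is $(\rho,N)$-narrow.
\end{enumerate}
\end{definition}

The machine need not know which checkpoint satisfies (S2). Theorem~\ref{thm:eq} rests on four lemmas.

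\begin{lemma}[Simulation]\label{lem:sim}
The language of a bounded-visit machine is recognised by a URA.
\end{lemma}

\begin{lemma}[Evaluation]\label{lem:eval}
Let $T$ and $\Delta$ be small sets. Suppose that the tape holds a witness sequence with small sets for $[s,e]$ and $T$. In a small number of passes over $[s,e]$, a machine can compute the linear map $U(T)\to V/H(\Delta)$ induced by $\mu(s,e)$. This map vanishes on all but a small number of basis vectors, and is a small object.
\end{lemma}

\begin{lemma}[Crowding]\label{lem:crowd}
Let $K=2C^2$. For every $N$ there is $N'$ with the following property. Let $s\leq t$ be cuts, and consider finitely many pairs $(c_j,O_j)$, where $s\leq c_j\leq t$, $O_j\subseteq D$ and $\dim O_j\leq\rho$. Assume that
\begin{itemize}
\item for each $j$, we have $(D\otimes z)\mu(s,c_j)\subseteq O_j\otimes\A$ for all but at most $N$ atoms $z$, and
\item the space $\sum_j(O_j\otimes\A)\mu(c_j,t)$ exposes more than $K$ atoms.
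\end{itemize}
Then $(s,c_j)$ is $(\rho-1,N')$-narrow for some $j$.
\end{lemma}

\begin{lemma}[Descent]\label{lem:descent}
If there is a scoping of rank $\rho\geq0$, then there is one of rank $\rho-1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:eq}, assuming Lemmas~\ref{lem:sim}--\ref{lem:descent}]
There is a scoping of rank $\dim D$. Each letter forms a scope, whose left cut is its checkpoint. Property (S1) follows from~\eqref{eq:step}, and (S2) holds with $O=D$.

Applying Lemma~\ref{lem:descent} $\dim D+1$ times gives a scoping of rank $-1$. No pair is $(-1,N)$-narrow, so this scoping has just one scope. By (S1), a machine can compute a witness sequence with small sets for $[0,n]$ and $T=\emptyset$.

Since $f_\varepsilon\in V_0$, Lemma~\ref{lem:eval} now yields $f_w=f_\varepsilon\mu(0,n)$ modulo $\DD$. The $V_0$-component of this vector, evaluated at the empty word, is $f(w)$. So bounded-visit machines recognise both the language and its complement, and Lemma~\ref{lem:sim} applies.
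\end{proof}

\para{Proof roadmap.}
Lemma~\ref{lem:sim} is the usual crossing-sequence argument, given in Appendix~\ref{app:other}. We prove the other three lemmas in order.

\begin{proof}[Proof of Lemma~\ref{lem:eval}]
The image of $U(T)$ lies in $U(T_e)$. Modulo $H(\Delta)$, a vector in $U(T_e)$ is determined by its coordinates in $V[T_e\cup\Delta]$. There is a small number of these, so it suffices to treat one coordinate $\varphi$.

Set $\varphi_e=\varphi$. For $t=e-1,\dots,s$, define
\[
\psi_t=\mu(\ell_{t+1})\varphi_{t+1},\qquad
K_t=T_t\cup\{z\mid(D\otimes z)\psi_t\neq0\},\qquad
\varphi_t=\pi_{K_t}\psi_t .
\]
The functionals $\varphi_t$ and $\psi_t$ agree on $U(T_t)$. For $x\in U(T)$, we therefore have
\[
x\mu(s,t)\varphi_t=x\mu(s,t)\psi_t=x\mu(s,t+1)\varphi_{t+1}.
\]
Hence $\varphi_s$ and $\mu(s,e)\varphi$ agree on $U(T)$.

Each $\psi_t$ and each $\varphi_t$ has the form $m\varphi$ with $m\in\M$. Thus their values on basis vectors lie in $\Lambda$, and Lemma~\ref{lem:sparse}(a) gives $|K_t|\leq|T_t|+C$. So $\varphi_t$ is a small object. It is an equivariant function of $\varphi_{t+1}$, $\ell_{t+1}$ and $T_t$, and one right-to-left pass computes $\varphi_s$.
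\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crowd}]
We select $q=C+1$ exposed atoms with independent causes. If no pair is narrow, we then connect all these causes to the cut $s$, and contradict Lemma~\ref{lem:sparse}(c).

\para{Selecting the causes.}
Start with $Z=\emptyset$, and repeat the following step. Choose $j$, with $c_j$ as large as possible, such that $(O_j\otimes\A)\mu(c_j,t)$ exposes an atom $p\notin Z$. Choose $z$ such that $(O_j\otimes z)\mu(c_j,t)$ exposes $p$. Add $\ex(U(\{z\})\mu(c_j,t))$ to $Z$.

A step adds at most $2C$ atoms, including $p$ and all atoms exposed by $\DD\mu(c_j,t)$. So the chosen cuts strictly decrease. After $C$ steps we still have $|Z|\leq K$, and hence $q$ steps are possible.

Renumber the chosen data from left to right as $c_l,O_l,z_l,p_l$, for $l=1,\dots,q$. The atoms $p_l$ are distinct. Choose a coordinate $\varphi_l$ at $p_l$ that vanishes on $\DD$ and satisfies $(O_l\otimes z_l)\mu(c_l,t)\varphi_l\neq0$. For $i<l$, the atom $p_i$ was chosen after $p_l$, so
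\begin{equation}\label{eq:tri}
U(\{z_l\})\,\mu(c_l,t)\,\varphi_i=0\qquad\text{for }i<l.
\end{equation}

\para{Connecting them to $s$.}
Put $N'=N+2qC+(2C+1)C+C$, and suppose that no pair $(s,c_l)$ is $(\rho-1,N')$-narrow. For atoms $b\neq z$, let $\theta(b,z)\in\M$ be the projection $\pi_{\A\setminus\{z\}}$ followed by the transposition of $b$ and $z$. Then
\begin{equation}\label{eq:theta}
x\theta(b,z)-x=(x(b)-x(z))\otimes z-x(b)\otimes b .
\end{equation}
We choose atoms $b_1,\dots,b_q$ in turn. Let $m_l\in\M$ be the product $\mu(s,t)$ with $\theta(b_i,z_i)$ inserted at the cut $c_i$, for every $i\leq l$. We maintain the invariant
\[
\DD\,m_l\,\varphi_i\neq0\qquad\text{for all }i\leq l,
\]
which is vacuous for $l=0$.

Suppose that $b_1,\dots,b_{l-1}$ have been chosen. Write $m_{l-1}=h\,\mu(c_l,t)$, where $h\in\M$ is the part of the product from $s$ to $c_l$. Call an atom $b$ \emph{bad} if $b=z_l$, or $b\in\ex(\DD h)$, or $(D\otimes b)\mu(c_l,t)\varphi_l\neq0$. By Lemma~\ref{lem:sparse}, at most $2C+1$ atoms are bad. Call an atom $a$ \emph{usable} if the following conditions hold.
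\begin{enumerate}
\item $(D\otimes a)\mu(s,c_l)\subseteq O_l\otimes\A$.
\item For each $i<l$, all vectors in $(D\otimes a)\mu(s,c_i)$ have zero components at $b_i$ and $z_i$.
\item All vectors in $(D\otimes a)\mu(s,c_l)$ have zero components at the bad atoms.
\item $(D\otimes a)m_{l-1}\varphi_l=0$.
\end{enumerate}
By the hypothesis and Lemma~\ref{lem:sparse}(a), at most $N'$ atoms are unusable. If $a$ is usable, condition~2 shows that $h$ and $\mu(s,c_l)$ agree on $D\otimes a$.

The space $O'=\{\delta\in O_l\mid(\delta\otimes z_l)\mu(c_l,t)\varphi_l=0\}$ is a proper subspace of $O_l$, so $\dim O'\leq\rho-1$. Since $(s,c_l)$ is not $(\rho-1,N')$-narrow, some usable $a$ satisfies $(D\otimes a)h\not\subseteq O'\otimes\A$. By condition~1, there are $x\in D\otimes a$ and an atom $b_l$ such that
\[
\delta=(xh)(b_l)\in O_l\setminus O'.
\]
By condition~3, the atom $b_l$ is not bad and $(xh)(z_l)=0$. Equation~\eqref{eq:theta} gives
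\[
xm_l\varphi_l=xm_{l-1}\varphi_l+(\delta\otimes z_l)\mu(c_l,t)\varphi_l-(\delta\otimes b_l)\mu(c_l,t)\varphi_l .
\]
The first term vanishes by condition~4, and the third because $b_l$ is not bad. The second is nonzero because $\delta\notin O'$. This proves the invariant for $i=l$.

Now let $i<l$ and $y\in\DD$. Since $b_l$ is not bad, $(yh)(b_l)\in D$. By~\eqref{eq:theta}, the vector $yh\,\theta(b_l,z_l)-yh$ lies in $U(\{z_l\})$. By~\eqref{eq:tri}, we get $ym_l\varphi_i=ym_{l-1}\varphi_i$, so the invariant persists for $i$.

In the end, $\DD m_q$ exposes the $C+1$ atoms $p_1,\dots,p_q$. This contradicts Lemma~\ref{lem:sparse}(c) with $T=\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Run the given scoping. Let its scopes be $[s_i,s_{i+1}]$ for $0\leq i\leq M$, and let $N$ be its constant in (S2). Write $\mu_i=\mu(s_i,s_{i+1})$. For $i<M$, fix a checkpoint $c_i$ and a subspace $O_i$ that witness (S2). These are used only in the analysis. By (S1), the machine can apply Lemma~\ref{lem:eval} to any interval within an old scope, with any small $T$ and $\Delta$.

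\para{Backward phase.}
We compute small sets $\Delta_M,\dots,\Delta_0$, and abbreviate $H_i=H(\Delta_i)$. Start with $\Delta_M=\emptyset$. Suppose that $\Delta_{i+1}$ is known. For $c=s_i$, and for each checkpoint $c$ of scope $i$, let
\[
R_c=\{b\in\A\mid(D\otimes b)\mu(c,s_{i+1})\not\subseteq H_{i+1}\}.
\]
By Lemma~\ref{lem:sparse}, $|R_c|\leq C(|\Delta_{i+1}|+1)$.

The \emph{profile} of an atom $z\in R_{s_i}$ has one entry for each checkpoint $c$ of the scope. The entry is $\bot$ if $(D\otimes z)\mu(s_i,c)\not\subseteq\DD$. Otherwise it is the subspace of $D$ spanned by the components, at atoms of $R_c$, of the vectors in $(D\otimes z)\mu(s_i,c)$. Lemma~\ref{lem:eval} computes the sets $R_c$ and all profiles.

Each of these subspaces is spanned by vectors with coordinates in $\Lambda$. So the number of possible profiles is bounded by a constant $P$ that does not depend on $\Delta_{i+1}$. Let $\Delta_i$ consist of the atoms of $R_{s_i}$ whose profile belongs to at most $N$ atoms of $R_{s_i}$. Then $|\Delta_i|\leq NP$ for every $i$, and this phase visits each cell a small number of times.

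\begin{claim}\label{cl:hidden}
For $i<M$, we have $H_i\mu_i\subseteq(O_i\otimes\A)\mu(c_i,s_{i+1})+H_{i+1}$.
\end{claim}

To prove the claim, take $z\notin\Delta_i$. If $z\notin R_{s_i}$, then $(D\otimes z)\mu_i\subseteq H_{i+1}$. Otherwise more than $N$ atoms have the profile of $z$. One of them, say $z'$, satisfies $(D\otimes z')\mu(s_i,c_i)\subseteq O_i\otimes\A$. The common profile entry at $c_i$ is thus a subspace of $O_i$, which gives
\[
(D\otimes z)\mu(s_i,c_i)\subseteq O_i\otimes R_{c_i}+D\otimes(\A\setminus R_{c_i}).
\]
By the definition of $R_{c_i}$, the operator $\mu(c_i,s_{i+1})$ maps the second summand into $H_{i+1}$. The claim follows.

\para{Forward phase.}
For $j\leq i\leq M$, define
\[
Y_{j,i}=\sum_{l=j}^{i}H_l\,\mu(s_l,s_i).
\]
Thus $Y_{i,i}=H_i$ and $Y_{j,i+1}=Y_{j,i}\mu_i+H_{i+1}$. Starting with $a=0$, find the least $b\leq M$ such that $|\ex(Y_{a,b})|>K$. Necessarily $b>a$. Make $[s_a,s_b]$ a new scope, and continue with $a:=b$. If there is no such $b$, make $[s_a,n]$ the last new scope.

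We check that a bounded-visit machine can do this. Within a new scope, the spaces $Y_{j,i}$ with $j\geq a$ expose at most $C(K+1)$ atoms. For $i=b$ this follows from Lemma~\ref{lem:sparse}(c), and otherwise from the choice of $b$. Moreover,
\[
H_i\subseteq Y_{j,i}\subseteq V[\ex(Y_{j,i})\cup\Delta_i]+H_i .
\]
So $Y_{j,i}/H_i$ has small dimension. It is spanned by vectors with coordinates in $\Lambda$, and hence $Y_{j,i}$ is a small object. Lemma~\ref{lem:eval}, with $T=\ex(Y_{a,i})$ and $\Delta=\Delta_{i+1}$, computes $Y_{j,i+1}$ from $Y_{j,i}$.

At the cut $s_i$, the machine stores the list of distinct spaces in the chain $Y_{a,i}\supseteq\dots\supseteq Y_{i,i}$. This list is small, because its length is at most $\dim(Y_{a,i}/H_i)+1$. The machine also stores the map $Y\mapsto Y\mu_i+H_{i+1}$ from this list to the next one.

\para{New checkpoints and property (S2).}
Consider a new scope $[s_a,s_b]$ other than the last. Call $j\in\{a,\dots,b-1\}$ \emph{productive} if $Y_{j,b}\neq Y_{j+1,b}$. The number of productive indices is small. The machine finds them in one right-to-left pass, by composing the stored maps. The new checkpoints are all old checkpoints of the productive scopes.

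By Claim~\ref{cl:hidden},
\[
Y_{j,b}=H_j\mu(s_j,s_b)+Y_{j+1,b}\subseteq(O_j\otimes\A)\mu(c_j,s_b)+Y_{j+1,b}.
\]
Using this inclusion for productive $j$, and $Y_{j,b}=Y_{j+1,b}$ for the others, we obtain
\[
Y_{a,b}\subseteq H_b+\sum_{j\text{ productive}}(O_j\otimes\A)\mu(c_j,s_b).
\]
Since $H_b$ exposes no atom, the sum on the right exposes more than $K$ atoms.

Next, fix a productive $j$. For all but $C$ atoms $z$, the space $(D\otimes z)\mu(s_a,s_j)$ is contained in $\DD$. For all but $CN$ atoms $z$, its vectors have zero components at the at most $N$ exceptional atoms of the narrow pair $(s_j,c_j)$. Hence $(D\otimes z)\mu(s_a,c_j)\subseteq O_j\otimes\A$ for all but $C+CN$ atoms $z$.

Lemma~\ref{lem:crowd} now applies, with $C+CN$ in place of $N$. It gives a productive $j$ such that $(s_a,c_j)$ is $(\rho-1,N')$-narrow, for a constant $N'$. This is (S2).

\para{Property (S1).}
Take an interval $[s,e]$ within a new scope, and a small set $T$. If the interval lies within an old scope, use the old routine. Otherwise let $s_j$ be the first old scope boundary with $s_j\geq s$. Apply the old routine to $[s,s_j]$, and let $T'$ be the last set that it produces. For as long as $i+1\leq M$ and $s_{i+1}\leq e$, define
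\[
Z_j=U(T'),\qquad Z_{i+1}=Z_i\mu_i+H_{i+1}.
\]
Then $Z_i=U(T')\mu(s_j,s_i)+Y_{j,i}$. It follows that
\[
U(T)\mu(s,s_i)\subseteq Z_i\qquad\text{and}\qquad|\ex(Z_i)|\leq C(|T'|+1)+C(K+1).
\]
So the spaces $Z_i$ are small objects, and the machine computes them as it computed the $Y_{j,i}$.

Finally, for each such $i$, apply the old routine to $[s_i,\min(s_{i+1},e)]$ and the set $\ex(Z_i)$. Together, the resulting sequences form a witness sequence for $[s,e]$ and $T$; at a shared cut, either of the two sets will do. The routine stays within the new scope, and makes a small number of calls in each old scope. This proves (S1).
\end{proof}

\section{Dense order atoms}\label{app:ord}

We prove the two halves of Theorem~\ref{thm:ord} separately.

\subsection{The protocol}

\begin{lemma}
The language $L_F$ has dimension one and a protocol that sends two atoms.
\end{lemma}

\begin{proof}
Fix $w=uv$. Follow the recursion that defines $F$, always entering the side that contains the cut between $u$ and $v$. Call this the \emph{inner} side of the pivot, and the other one its \emph{outer} side. The pivots met in this way form the \emph{spine}.

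The spine pivots in $u$ are those whose value is at least that of every later pivot in $u$. The spine pivots in $v$ are those whose value exceeds that of every earlier pivot in $v$. They are met in order of decreasing value, with ties resolved from left to right. The outer side of a spine pivot extends to the previous spine pivot of the same party, or to that party's end of $w$. So each party knows its own spine pivots and their outer sides.

The \emph{sign} of a spine pivot with value $p$ is $\chi_p$ of its outer side. The pivot is a \emph{stop} if its sign equals $F$ of its outer side. By~\eqref{eq:phi}, the value at a stop is its sign times $\chi_p$ of its inner side. At any other spine pivot, the value is its sign times $F$ of its inner side. Consequently, $F(w)$ is the product of the signs up to and including the first stop, times $\chi_p$ of the inner side of that stop. If there is no stop, $F(w)$ is the product of all signs.

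Let $a$ and $b$ be the values of the first stops of Alice and Bob, respectively, with $-\infty$ standing for no stop. Then $a$ depends only on $u$, and $b$ only on $v$.

\para{Case 1 ($a=b=-\infty$).}
Here $F(w)=\alpha_0(u)\beta_0(v)$, where each factor is the product of one party's signs.

\para{Case 2 ($a\geq b$ and $a\neq-\infty$).}
The first stop is Alice's. Its inner side consists of the rest of $u$, followed by the longest prefix of $v$ with no pivot above $a$. Bob's spine pivots that precede it on the spine are those with values above $a$. Since $\chi_a$ is multiplicative, $F(w)=\alpha_1(u)\beta_1(v,a)$ for equivariant functions $\alpha_1,\beta_1$ with values $\pm1$.

\para{Case 3 ($b>a$).}
The first stop is Bob's. Its inner side consists of the longest suffix of $u$ with no pivot of value at least $b$, followed by the part of $v$ before the stop. Alice's spine pivots that precede it on the spine are those with values at least $b$. So $F(w)=\alpha_2(u,b)\beta_2(v)$ for equivariant functions $\alpha_2,\beta_2$ with values $\pm1$.

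\medskip
In the protocol, each party says whether it has a stop and, if so, sends the value of its first stop. Both then know which case applies. Alice sends her factor, and Bob announces the answer.

With square brackets denoting truth values, the three cases also give
\begin{align*}
F(uv)={}&[a=-\infty]\alpha_0(u)\cdot[b=-\infty]\beta_0(v)
+\sum_{z}[a=z]\alpha_1(u)\cdot[b\leq z]\beta_1(v,z)\\
&+\sum_z[a<z]\alpha_2(u,z)\cdot[b=z]\beta_2(v).
\end{align*}
Thus $F$ has dimension one, and so does the characteristic function $(1+F)/2$ of $L_F$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}
Neither $L_F$ nor its complement is recognised by an NRA.
\end{lemma}

\begin{proof}
The only \emph{tree word} of height $0$ is $\varepsilon$. A tree word of height $h+1$ has the form
\[
(\mk,p)\;w'\;(\pv,p)\;w''\;(\mk,p),
\]
where $w'$ and $w''$ are tree words of height $h$ with disjoint sets of atoms, all smaller than $p$. Each pivot has two \emph{arms}, which run from the pivot to its two marks. To \emph{flip} an arm is to replace the atom in its mark by one that occurs nowhere else in the word.

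Marks whose atom is not the value of any pivot in a factor do not affect $F$ on that factor. So, after any flips, the displayed word has value $\Phi(x,F(w'),x',F(w''))$. Here $x$ and $x'$ belong to the left and right arm of its top pivot, and equal $1$ for a flipped arm and $-1$ otherwise. We have $\Phi(-1,1,-1,1)=-1$ and $\Phi(-1,-1,-1,-1)=1$. Hence an unflipped tree word of height $h$ has value $(-1)^h$.

Suppose that an NRA with $k$ registers recognises $L_F$ or its complement. Choose $h\in\{k+1,k+2\}$ so that it accepts a tree word of height $h$, and fix an accepting run. Call an arm of a pivot $(\pv,p)$ \emph{held} if $p$ is in some register at every cut between the pivot and the mark.

\para{Arms that are not held can be flipped.}
Take such an arm, and a cut on it at which no register holds $p$. Some order automorphism moves $p$ slightly and fixes every other atom of the word and the run. Apply it to the part of the word and the run that lies on the mark's side of this cut. The configuration at the cut is unchanged, so we get an accepting run again. In the word, only this mark has changed.

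The other arms that were not held are still not held. We can therefore flip any set of such arms, and the word remains accepted.

\para{Nested live intervals.}
Call a tree subword \emph{rigid} if flipping arms inside it that are not held never changes its value. By the previous paragraph, the whole word is rigid.

We claim that a rigid subword of positive height has a side on which the arm is held and the child subword is rigid. Otherwise, we could independently vary one of $x,g$ and one of $x',g'$ in $\Phi(x,g,x',g')$, while keeping the other two arguments fixed. The product of the two varying arguments has coefficient $\pm\frac12$ in the multilinear polynomial $\Phi$. So the value would not be constant, contrary to rigidity.

Applying the claim $h$ times, we descend to an empty subword through $h$ nested held arms. Their pivots have distinct values. All of these values are in registers at the cut where the empty subword lies. Hence $k\geq h$, a contradiction.
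\end{proof}

\section{Other proofs}\label{app:other}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
A transcript consists of a bit string $\tau$ from a finite set and, depending on $\tau$, possibly one atom $z$. It is the transcript of the execution on $(u,v)$ exactly when Alice's messages in it follow her strategy on $u$ and Bob's follow his strategy on $v$.

Use one coordinate for each accepting $\tau$. If $\tau$ comes with an atom, put the indicators of these two conditions in $A_1(u,z)$ and $B_1(v,z)$. Otherwise put them in $A_0(u)$ and $B_0(v)$. Exactly one transcript satisfies both conditions, so~\eqref{eq:dim} holds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
The \emph{crossing sequence} at the boundary between two cells lists, in order of time, the contents of the control whenever the head crosses that boundary. It is a small object, so an NRA can store it, leaving unused registers empty.

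When it reads $\ell_t$, the automaton guesses the crossing sequence to the right of cell $t$. It checks that the sequences on the two sides of the cell form a valid history of the cell. Such a history starts from the initial content of the cell, follows the step function, and uses all entries of both sequences in order. Its first event is an arrival from the left, and its last event is a departure to the right.

This condition is equivariant, so over equality atoms it is a quantifier-free constraint. Cell $0$, in which the machine starts, is checked together with cell $1$. The automaton guesses which cell is last and stops after that cell. It requires the final sequence to consist of one accepting control. The empty word is handled separately.

If the machine accepts, its true crossing sequences form an accepting run. Conversely, take any accepting run. By determinism and induction on time, the true computation follows the guessed histories and uses their entries in order. It ends by using the only entry of the final sequence, so it accepts.

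If the sequence to the right of a cell has been used up, then so has the history of that cell, and hence the sequence to its left. By induction from right to left, no entry is left over. The guessed sequences are therefore the true ones, and the accepting run is unique.
\end{proof}

\end{document}
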